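\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[3]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cX}{\mathcal X}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\dd}{\,dx}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[2][]{\lVert#2\rVert_{#1}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Rea}{Re}

\title[Sonic traveling waves in dimension three]
{Sonic traveling waves for nonlinear Schr\"odinger equations in dimension three}
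\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider finite energy solutions of
\[
ic\,\partial_1\psi+\Delta\psi+F(|\psi|^2)\psi=0\quad\text{in }\R^3,
\qquad \psi\to1\ \text{ at infinity},
\]
where $F(1)=0$ and $F'(1)=-1$. The first conjecture of the Roberts programme
predicts that nontrivial solutions exist only below the speed of sound
$\sqrt2$. We show that this fails for an open set of defocusing
nonlinearities. If $F''(1)=3$, the least action has a positive limit as
$c\to\sqrt2$, and the ground states converge to a wave of speed exactly
$\sqrt2$. Sonic waves persist under perturbations which destroy the condition
$F''(1)=3$, although they are then no longer limits of ground states. The
results cover the exponential saturable nonlinearity for an interval of
parameters. They also cover some nonlinearities which are arbitrarily
$C^1$-close to the Gross--Pitaevskii one and equal to it near the background
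density. The Gross--Pitaevskii equation itself remains open.
\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec:intro}

We consider the traveling wave problem
\begin{equation}\label{eq:TW}
\begin{cases}
ic\,\partial_1\psi+\Delta\psi+F(|\psi|^2)\psi=0&\text{in }\R^3,\\
\psi(x)\to1&\text{as }|x|\to\infty,
\end{cases}
\end{equation}
where $x=(x_1,x_\perp)\in\R\times\R^2$, the function $\psi$ is complex valued,
and $c>0$ is the \emph{speed}. We use the following hypotheses:
\begin{enumerate}[label=\textnormal{(F\arabic*)},leftmargin=2.8em]
\item $F\in C^\infty([0,\infty))$, $F(1)=0$ and $F'(1)=-1$;
\item $(1-s)F(s)>0$ for $s\ne1$;
\item either $\limsup_{s\to\infty}F(s)<-\frac12$, or $F(s)$ has a limit in
$(-\frac12,0)$ and $sF'(s)\to0$ as $s\to\infty$;
\item $F''(1)=3$.
\end{enumerate}
Under the normalization (F1) the speed of sound is $\sqrt2$. Condition (F3)
allows both growing and saturating nonlinearities. The Gross--Pitaevskii
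nonlinearity $F(s)=1-s$ satisfies (F1)--(F3). So does the saturable nonlinearity
$be^{-s/\alpha}-a$ of nonlinear optics \cite{KL}, whose normalized form is
\begin{equation}\label{eq:sat}
S_\beta(s)=\frac{e^{\beta(1-s)}-1}{\beta},\qquad\beta=\log\frac ba>0,
\end{equation}
as long as $\beta\ne2$. All four conditions hold for $S_3$ and for
$(1-s)+\frac32(1-s)^2+(1-s)^3$. Condition (F4) is only our starting point, and
it is removed in Theorem \ref{thm:open}.

Solutions of \eqref{eq:TW} are the profiles of the waves $\psi(x_1+ct,x_\perp)$
of the equation $i\partial_t\Psi+\Delta\Psi+F(|\Psi|^2)\Psi=0$. The computations
of Jones, Putterman and Roberts \cite{JR,JPR} led to a list of conjectures known
as the Roberts programme. The first one, as formulated for general $F$ in
\cite[Section~1]{M13}, says that nontrivial finite energy waves of speed $c$
exist if and only if $c<\sqrt2$.

Mari\c{s} \cite{M13} proved existence for every subsonic speed in dimensions
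$N\ge3$. The planar Gross--Pitaevskii case was recently completed by Gui, Lai,
Qin and Wei \cite{GLQW}, after the work of Bellazzini and Ruiz \cite{BR}.
Supersonic waves, and sonic waves in the plane, were excluded by Gravejat
\cite{G03,G04} for the Gross--Pitaevskii equation and by Mari\c{s} \cite{M08}
for a large class of nonlinearities. In $\R^3$ the nonexistence of sonic waves
is known only under an additional integrability assumption \cite{M08}. Sonic
waves do occur on the line for some $F$ \cite{C}, but to our knowledge none has
been found in $\R^3$.

The natural candidates are the limits of the subsonic waves of \cite{M13} as
$c\to\sqrt2$. Chiron and Mari\c{s} \cite[Theorem~6]{CM} showed that these do not
give a sonic wave if $F''(1)\ne3$. In that case the action tends to zero, the
energy diverges, and the rescaled waves converge to ground states of the KP-I
equation. If $F''(1)=3$, the KP-I equation becomes linear and has no solitary
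waves. This case, which includes $S_3$, was left aside in \cite{CM}.

Our approach comes from the work of Mederski and Zeng \cite{MZ} on the
Born--Infeld equation. They show that if the nonlinearity is Sobolev-critical or
supercritical at the origin, then the least action has a positive limit at the
endpoint $\mu=0$ of the interval of frequencies, and ground states of bounded
mass converge to a zero-frequency solution. For \eqref{eq:TW} the endpoint is
$c=\sqrt2$, and the momentum plays the part of the mass. The linearized operator
at $c=\sqrt2$ has homogeneous dimension $5$ at low frequencies, so its critical
exponent is $10/3$. Condition (F4) cancels the cubic terms of the action, and the
remaining quartic terms are supercritical. We prove that the action then has a
positive limit, and that the momentum of the ground states stays bounded.

Without (F4) the cubic terms are present, and the limit of the least action is
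zero. However, for a nonlinearity close to one satisfying (F4), the waves of
small action have very large momentum. In \cite{MZ}, following \cite{DST}, the
frequency is selected by optimizing the action plus a term which involves the
mass. In the same spirit, we add a convex function of the momentum to the action,
so that the speed becomes an unknown which drops below $\sqrt2$ when the momentum
is large. This restores the mountain pass geometry. A gap in the possible values
of the momentum then forces the speed back to $\sqrt2$.

\subsection{Variational setting}
If the first alternative in (F3) holds, then $F$ can be changed for large $s$
without changing the bounded solutions, see Section \ref{sec:prel}. We may
therefore assume that
\begin{equation}\label{eq:Finf}
F(s)\to F_\infty\in(-\infty,0)\setminus\{-\tfrac12\},\qquad
sF'(s)\to0\qquad\text{as }s\to\infty .
\end{equation}
Let $V(s)=\int_s^1F(t)\,dt$ and
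\[
\cX=\{\psi:\ \psi-1\in L^6(\R^3,\C),\ \nabla\psi\in L^2,\ |\psi|-1\in L^2\}.
\]
The \emph{energy} of $\psi\in\cX$ is $E=A+B+W$, where
\[
A(\psi)=\norm[2]{\partial_1\psi}^2,\qquad
B(\psi)=\norm[2]{\nabla_\perp\psi}^2,\qquad
W(\psi)=\int_{\R^3}V(|\psi|^2)\dd .
\]
We write $\langle z,w\rangle=\Rea(z\bar w)$, $\eta=1-|\psi|^2$ and
$j=\Ima(\bar\psi\nabla\psi)$. For a real function $\theta$ with
$\nabla\theta\in L^2$ we put $G^\theta=\nabla\theta-j$. The \emph{momentum} is
\begin{equation}\label{eq:P}
P(\psi)=\int_{\R^3}G^\theta_1\dd
\qquad\text{for any such $\theta$ with }G^\theta_1\in L^1 .
\end{equation}
It does not depend on the choice of $\theta$, see \cite[Section~2]{M13}. One may
take $\theta=\Theta(\psi)$, where $\Theta\in C_c^\infty(\C,\R)$ is a fixed
function equal to $\arg z$ for $|z-1|\le\frac12$. For this choice we write
$G(\psi)$ or $G$. The \emph{action} at the speed $c$ is
\[
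I_c=E-cP=B+D_c,\qquad\text{where }D_c=A+W-cP,
\]
and we set
\begin{equation}\label{eq:a}
a(c)=\inf\{B(u):u\in\cX,\ D_c(u)<0\},\qquad a_0=a(\sqrt2).
\end{equation}

\begin{definition}\label{def:waves}
Let $0<c\le\sqrt2$.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item A \emph{wave} of speed $c$ is a bounded solution $\psi\in\cX$ of
\eqref{eq:TW}. It is \emph{nontrivial} if $\psi\not\equiv1$, and \emph{sonic} if
$c=\sqrt2$.
\item A \emph{ground state} is a nontrivial wave with $I_c(\psi)=a(c)$. The set
of ground states of speed $c$ is denoted by $\cC(c)$.
\item Waves $\psi_n$ converge \emph{strongly} to $\psi$ if $\psi_n\to\psi$ and
$\nabla\psi_n\to\nabla\psi$ uniformly on $\R^3$, and if
$\nabla\psi_n\to\nabla\psi$ and $\eta_n\to\eta$ in $L^2$.
\end{enumerate}
\end{definition}

By Proposition \ref{prop:level}, ground states have the least action among all
nontrivial waves of the same speed, and they exist for $c<\sqrt2$.

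\subsection{Main results}
The first theorem describes the transonic limit in the case not treated in
\cite{CM}.

\begin{theorem}[Sonic ground states]\label{thm:ground}
Assume \textnormal{(F1)--(F4)}. Then $\lim_{c\to\sqrt2^-}a(c)=a_0>0$, and the
following hold.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $\cC(\sqrt2)\ne\varnothing$. In particular, \eqref{eq:TW} has a nontrivial
sonic wave.
\item Let $c_n\le\sqrt2$, $c_n\to\sqrt2$ and $\psi_n\in\cC(c_n)$. After
translations, a subsequence of $(\psi_n)$ converges strongly to some
$\psi\in\cC(\sqrt2)$, and $P(\psi_n)\to P(\psi)$ along this subsequence.
\end{enumerate}
\end{theorem}

The second theorem shows that sonic waves are not an exceptional phenomenon.

\begin{theorem}[Persistence of sonic waves]\label{thm:open}
Let $F$ satisfy \textnormal{(F1)--(F4)} and let $F_n$ satisfy \textnormal{(F1)}.
Suppose that, on every bounded interval, $F_n\to F$ uniformly and $F_n''$ is
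bounded uniformly in $n$. Let $c_n\le\sqrt2$ and $c_n\to\sqrt2$. Then for all
large $n$ problem \eqref{eq:TW} with the nonlinearity $F_n$ has a nontrivial wave
$\psi_n$ of speed $c_n$, whose action tends to $a_0$. After translations, a
subsequence of $(\psi_n)$ converges strongly to a sonic ground state for $F$.

In particular, every nonlinearity which satisfies \textnormal{(F1)} and lies in a
suitable $C^2_{\rm loc}$-neighborhood of $F$ has a nontrivial sonic wave.
\end{theorem}

Note that $F_n''(1)$ need not be close to $3$. We give two consequences.

\begin{corollary}\label{cor:sat}
There is $\delta>0$ such that, for $|\beta-3|<\delta$, problem \eqref{eq:TW} with
the saturable nonlinearity \eqref{eq:sat} has a nontrivial wave of every speed
$c\in(\sqrt2-\delta,\sqrt2]$. If $0<|\beta-3|<\delta$, then for all $c<\sqrt2$
close enough to $\sqrt2$ it has two nontrivial waves with different actions.
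\end{corollary}

\begin{corollary}\label{cor:dense}
Let $F$ satisfy \textnormal{(F1)--(F3)}, for instance $F(s)=1-s$, and let
$\delta>0$. There is $\widetilde F$ satisfying \textnormal{(F1)--(F3)} such that
$\widetilde F=F$ near $s=1$ and for $|s-1|\ge\delta$,
$\norm[C^1]{\widetilde F-F}<\delta$, and \eqref{eq:TW} with $\widetilde F$ has a
nontrivial sonic wave.
\end{corollary}

Thus no condition on the germ of $F$ at $s=1$ can exclude sonic waves in $\R^3$.
Neither can a condition which is stable under $C^1$-small perturbations.

\subsection{Comments and related results}
\emph{The nonexistence theorem of \cite{M08}.}
Its sonic part in dimensions $N\ge3$ excludes waves of ``finite momentum''. This
refers to the integrability of the density $j_1$ itself, which does not follow
from the finiteness of the energy. The renormalized momentum \eqref{eq:P} is
finite on all of $\cX$. So there is no conflict with our results.

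\emph{Earlier techniques.}
The Fourier equation for $\eta$ goes back to Gravejat \cite{G03}. It was used to
exclude waves of small energy in \cite{BGS,dL}, and Lemma \ref{lem:nonvanishing}
is a result of that type. Lemma \ref{lem:phase} controls the vortices through the
instability of one-dimensional profiles, an idea taken from \cite{BR,GLQW}. The
energy bounds of those papers concern speeds which stay away from $\sqrt2$,
whereas we need a bound up to $\sqrt2$. Penalizing a conserved quantity in order
to control a multiplier is also done in \cite{BES}. The localized deformation in
Section \ref{sec:open} is of the kind used by Byeon and Jeanjean \cite{BJ}, and
Appendix \ref{app:split} is a concentration-compactness argument \cite{L}.

\subsection{Open problems}
The following questions are not answered here.
\begin{enumerate}[label=\textnormal{(\arabic*)},leftmargin=2em]
\item Is there a nontrivial sonic wave in $\R^3$ for $F(s)=1-s$? By Corollary
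\ref{cor:dense}, a negative answer would be unstable under $C^1$-small
perturbations.
\item For which $\beta$ does $S_\beta$ have a sonic wave? Our proof gives no
explicit value of $\delta$ in Corollary \ref{cor:sat}.
\item Do the sonic ground states for $S_3$ have vortices?
\end{enumerate}

\subsection{Organization of the paper}
Section \ref{sec:prel} contains the basic identities and the properties of
$a(c)$. In Section \ref{sec:bound} we bound the energy of the ground states up to
the speed of sound. Section \ref{sec:limit} gives a compactness result and the
proof of Theorem \ref{thm:ground}. Theorem \ref{thm:open} and its corollaries are
proved in Section \ref{sec:open}, with the help of a splitting lemma from
Appendix \ref{app:split}.

\section{Preliminaries}\label{sec:prel}

From now on $1\le c\le\sqrt2$, and the constants $C$ do not depend on $c$. We put
$U=|\eta|+|\nabla\psi|$. Multiplying \eqref{eq:TW} by $\bar\psi$ and separating
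the real and imaginary parts, we get
\begin{equation}\label{eq:hydro}
\Div j=\frac c2\,\partial_1\eta,\qquad
-\Delta\eta+2(1-\eta)F(1-\eta)=2cj_1+2|\nabla\psi|^2 .
\end{equation}

We first justify \eqref{eq:Finf}. Suppose that $\sup_{s\ge s_0}F(s)<-\frac12$ for
some $s_0>1$. A wave is Lipschitz and $\psi-1\in L^6$, so $\psi\to1$ at infinity.
The right-hand side of the second equation in \eqref{eq:hydro} is at least
$-\frac{c^2}2|\psi|^2\ge-|\psi|^2$. At a maximum point of $|\psi|$ we have
$\Delta\eta\ge0$, hence $F(|\psi|^2)\ge-\frac12$. Therefore
\begin{equation}\label{eq:maxpr}
\norm[\infty]{\psi}^2<s_0 .
\end{equation}
We replace $F$ on $[s_0+2,\infty)$ by a smooth continuation which stays below
$-\frac12$ and is eventually constant. By \eqref{eq:maxpr} this changes neither
the waves nor their actions.

Under (F1), (F2) and \eqref{eq:Finf} the map $z\mapsto F(|z|^2)z$ is Lipschitz,
and
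\begin{equation}\label{eq:FV}
|F(|z|^2)z|\le C\big||z|-1\big|,\qquad
C^{-1}(|z|-1)^2\le V(|z|^2)\le C(|z|-1)^2 .
\end{equation}
Let $\omega(z)=||z|-1|$ if $|z-1|\le\frac12$, and $\omega(z)=|z-1|$ otherwise.
Where $|\psi-1|\le\frac12$ we have $G=\eta\nabla\arg\psi$. Together with the
Sobolev inequality, this gives
\begin{equation}\label{eq:omega}
|G(\psi)|\le C\omega(\psi)|\nabla\psi|,\qquad
\norm[2]{\omega(\psi)}^2\le C\big(E(\psi)+E(\psi)^3\big)
\qquad(\psi\in\cX).
\end{equation}
For $\lambda,\mu>0$ let $u_{\lambda,\mu}(x)=u(x_1/\lambda,x_\perp/\sqrt\mu)$. Then
\begin{equation}\label{eq:scaling}
\begin{gathered}
B(u_{\lambda,\mu})=\lambda B(u),\qquad P(u_{\lambda,\mu})=\mu P(u),\\
D_c(u_{\lambda,\mu})=\mu\big(A(u)/\lambda+\lambda W(u)-cP(u)\big).
\end{gathered}
\end{equation}

We call $(F_n)$ an \emph{admissible perturbation} of $F$ if each $F_n$ satisfies
(F1), the functions $F_n-F$ vanish outside a fixed bounded interval,
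$\norm[\infty]{F_n-F}\to0$, and $\sup_n\norm[\infty]{F_n''-F''}<\infty$. The
constant sequence is allowed. By interpolation, $\norm[\infty]{F_n'-F'}\to0$, so
that
\begin{equation}\label{eq:gamma}
|F_n-F|\le\gamma_n|F|,\qquad|V_n-V|\le\gamma_nV,\qquad\gamma_n\to0 .
\end{equation}
We discard finitely many terms and assume that $\gamma_n\le\frac12$. Then $F_n$
satisfies (F1), (F2) and \eqref{eq:Finf}. Nothing else is used in this section.
The constants in \eqref{eq:FV} and in Lemmas \ref{lem:basic} and
\ref{lem:nonvanishing} are uniform along an admissible perturbation.

\begin{lemma}\label{lem:basic}
Let $\psi\in\cX$ solve the equation in \eqref{eq:TW} in the sense of
distributions.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $\psi$ is a smooth wave, $\nabla\psi\in H^1$ and $\eta\in H^2$. The norm
$\norm[C^{2,1/2}(\R^3)]{\psi}$ is bounded in terms of $E(\psi)$, and also in terms
of $\norm[\infty]{\psi}$.
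\item We have
\begin{equation}\label{eq:Poh}
I_c(\psi)=B(\psi),\qquad A(\psi)=B(\psi)+W(\psi),\qquad cP(\psi)=A(\psi)+W(\psi).
\end{equation}
If $\psi$ is nontrivial, then $B(\psi)>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Since $F$ is bounded, interior estimates bound $\psi$ in $W^{2,6}$, and then
in $C^{2,1/2}$, on each unit ball by its $L^6$-norm on the doubled ball. The
latter is controlled by either of the two quantities. Further derivatives follow
by bootstrap. By \eqref{eq:FV} and the equation, $\Delta\psi\in L^2$. This gives
$\nabla\psi\in H^1$ and $\eta\in H^2$.

(b) Let $\cL=|\nabla\psi|^2+V(|\psi|^2)-cG_1$. We have
$2\langle i\partial_1\psi,\partial_k\psi\rangle=\partial_kG_1-\partial_1G_k$.
Hence, taking the scalar product of \eqref{eq:TW} with $2\partial_k\psi$, we see
that the vector field
\[
2\langle\nabla\psi,\partial_k\psi\rangle-\cL e_k-cG_ke_1
\]
is divergence free. It is integrable, so its integral vanishes. The $k$-th
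component gives $2\norm[2]{\partial_k\psi}^2=I_c(\psi)$ for $k=2,3$, and
$2A(\psi)=E(\psi)$ for $k=1$. These identities are equivalent to \eqref{eq:Poh}.
Finally, a function of $x_1$ alone lies in $L^6(\R^3)$ only if it is zero.
\end{proof}

We use the following theorem of Mari\c{s} \cite{M13}, in the form stated in
\cite[Theorem~3]{CM}. The sign conventions there differ from ours by complex
conjugation. \emph{If $F$ is bounded and satisfies \textnormal{(F1)}, and if
$0<c<\sqrt2$, then there is a nontrivial solution $\psi\in\cX$ of \eqref{eq:TW}
which minimizes $I_c$ on $\{u\in\cX\setminus\{1\}:D_c(u)=0\}$.}

\begin{proposition}\label{prop:level}
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item Every nontrivial wave of speed $c$ satisfies $I_c(\psi)\ge a(c)$.
\item If $c<\sqrt2$, then $a(c)<\infty$ and $\cC(c)\ne\varnothing$.
\item The function $a$ is nonincreasing, and $a(c)\to a_0$ as $c\to\sqrt2^-$.
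\end{enumerate}
\end{proposition}
\begin{proof}
(i) By \eqref{eq:scaling} and \eqref{eq:Poh},
\begin{equation}\label{eq:Dscale}
D_c(\psi_{\lambda,\mu})=\mu(\lambda-1)\big(W(\psi)-A(\psi)/\lambda\big).
\end{equation}
Since $A(\psi)>W(\psi)$, this is negative for $\lambda>1$ close to $1$. Thus
$a(c)\le\lambda B(\psi)$, and we let $\lambda\to1$.

(ii) Let $\psi$ be the wave of Mari\c{s}. If $D_c(u)<0$, then $u\ne1$, hence
$A(u)>0$ and $D_c(u_{\lambda,1})=0$ for some $\lambda<1$. Therefore
$I_c(\psi)\le\lambda B(u)\le B(u)$. So $I_c(\psi)\le a(c)$, and equality holds by
(i).

(iii) If $D_c(u)<0$, then $P(u)>0$. Hence the sets $\{D_c<0\}$ increase with $c$,
and their union over $c<\sqrt2$ is $\{D_{\sqrt2}<0\}$.
\end{proof}

The linear part of \eqref{eq:hydro} has the symbol
\[
m_c(\xi)=|\xi|^2+2-c^2+c^2\frac{|\xi_\perp|^2}{|\xi|^2}\ \ge\
m(\xi):=|\xi|^2+2\frac{|\xi_\perp|^2}{|\xi|^2}.
\]
In polar coordinates,
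$\int_{\R^3}m^{-9/4}d\xi=C\int_{S^2}|\nu_\perp|^{-3/2}d\nu<\infty$. The H\"older
and Hausdorff--Young inequalities therefore give
\begin{equation}\label{eq:HY}
\begin{gathered}
\norm[2]{m^{-1}\hat h}\le C\norm[18/17]{h},\qquad
\norm[2]{m^{-1/2}\hat h}\le C\norm[18/13]{h},\\
\norm[18/5]{h}\le C\norm[2]{m^{1/2}\hat h}.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:fourier}
Let $\psi$ be a wave, let $\nabla\theta\in L^2$, and put
\[
H=2|\nabla\psi|^2+2\eta-2(1-\eta)F(1-\eta).
\]
Then
\begin{equation}\label{eq:fourier}
m_c\,\hat\eta=\hat H+2c\,
\frac{\xi_1\xi_\perp\cdot\widehat{G^\theta_\perp}
-|\xi_\perp|^2\widehat{G^\theta_1}}{|\xi|^2}.
\end{equation}
\end{lemma}
\begin{proof}
The equations \eqref{eq:hydro} read
\begin{equation}\label{eq:hydro2}
\Delta\theta=\frac c2\partial_1\eta+\Div G^\theta,\qquad
-\Delta\eta+2\eta=H+2c\,\partial_1\theta-2c\,G^\theta_1 .
\end{equation}
The first one gives
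$\widehat{\partial_1\theta}=\xi_1|\xi|^{-2}\big(\frac c2\xi_1\hat\eta
+\xi\cdot\widehat{G^\theta}\big)$, which we insert into the second.
\end{proof}

If $\norm[\infty]{\psi}\le K$, then $|H|\le CU^2$ and
$C^{-1}E(\psi)\le\norm[2]{U}^2\le CE(\psi)$, with $C$ depending on $K$.

\begin{lemma}\label{lem:nonvanishing}
For every $K>0$ there is $\eps_K>0$ such that each nontrivial wave with
$E(\psi)\le K$ satisfies $\norm[\infty]{U}\ge\eps_K$ and $E(\psi)\ge\eps_K$.
\end{lemma}
\begin{proof}
The function $\psi-1$ is bounded in $L^6$. Hence, if $\norm[\infty]{U}$ is small
enough, then $|\psi-1|\le\frac12$ everywhere and $|G|\le C|\eta||\nabla\psi|$. By
\eqref{eq:Poh}, $E\le2cP\le C\norm[2]{\eta}\norm[2]{U}$. Using
\eqref{eq:fourier} and \eqref{eq:HY} we obtain
\[
\norm[2]{U}\le C\norm[2]{\eta}\le C\norm[18/17]{U^2}
\le C\norm[\infty]{U}^{1/9}\norm[2]{U}^{17/9}.
\]
Since $0<\norm[2]{U}\le C$, this bounds $\norm[\infty]{U}$ from below. The bound
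for the energy follows, because $U$ is uniformly Lipschitz.
\end{proof}

\section{Ground states near the speed of sound}\label{sec:bound}

In this section we assume (F1)--(F3). We fix $c_0\in[1,\sqrt2)$ such that
$c_0^2/4+F_\infty>0$ if $F_\infty>-\frac12$, and we consider $\psi\in\cC(c)$ with
$c_0\le c\le\sqrt2$. All constants are independent of $\psi$ and $c$. At the
outset we know only that
\begin{equation}\label{eq:B}
\norm[2]{\nabla_\perp\psi}^2=a(c)\le a(c_0).
\end{equation}
For $\phi\in C_c^\infty(\R^3,\C)$ we have
$I_c(\psi+t\phi)=I_c(\psi)+t^2Q(\phi)+o(t^2)$, where
\[
Q(\phi)=\int_{\R^3}\Big(|\nabla\phi|^2-c\langle i\partial_1\phi,\phi\rangle
-F(|\psi|^2)|\phi|^2-2F'(|\psi|^2)\langle\psi,\phi\rangle^2\Big)dx .
\]
If $\phi=e^{i\alpha}e^{-icx_1/2}\zeta$ with $\alpha\in\R$ and $\zeta$ real, then
\begin{equation}\label{eq:Q}
Q(\phi)=\int_{\R^3}\Big(|\nabla\zeta|^2-\Big(\frac{c^2}4+F(|\psi|^2)\Big)\zeta^2
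-2F'(|\psi|^2)\langle\psi,\phi\rangle^2\Big)dx .
\end{equation}

\begin{lemma}\label{lem:index}
There are no two functions in $C_c^\infty(\R^3,\C)$ with disjoint supports on
both of which $Q$ is negative.
\end{lemma}
\begin{proof}
Otherwise some linear combination $\phi$ of them satisfies $Q(\phi)<0$ and
$B'(\psi)\phi=0$. Since $B(\psi)>0$, there is $\phi_0\in C_c^\infty$ with
$B'(\psi)\phi_0=1$. Let $\kappa=\frac12Q(\phi)-\norm[2]{\nabla_\perp\phi}^2$ and
$u=\psi+t\phi+\kappa t^2\phi_0$. As $t\to0$,
\[
B(u)=a(c)+\tfrac12t^2Q(\phi)+o(t^2),\qquad I_c(u)=a(c)+t^2Q(\phi)+o(t^2).
\]
For small $t\ne0$ we get $D_c(u)<0$ and $B(u)<a(c)$, contrary to \eqref{eq:a}.
\end{proof}

\begin{lemma}\label{lem:Linfty}
We have $\norm[C^{2,1/2}(\R^3)]{\psi}\le C$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:basic} it suffices to bound $\norm[\infty]{\psi}$. If
$F_\infty<-\frac12$, we use \eqref{eq:maxpr}. Let $F_\infty>-\frac12$, and suppose
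that $\psi_n\in\cC(c_n)$, $c_n\to c$ and
$M_n:=\norm[\infty]{\psi_n}=|\psi_n(0)|\to\infty$. By interior estimates, a
subsequence of $\psi_n/M_n$ converges in $C^1_{\rm loc}$ to some $w$ with
$|w(0)|=1$. The bounded functions $F(|\psi_n|^2)\psi_n/M_n$ converge pointwise to
$F_\infty w$. Hence $\Delta w+ic\partial_1w+F_\infty w=0$, and $w$ is real
analytic. So $w\ne0$ almost everywhere, and $|\psi_n|\to\infty$ almost
everywhere.

By \eqref{eq:Finf} and dominated convergence, the integral \eqref{eq:Q} for
$\psi_n$ tends to
\[
\int_{\R^3}\big(|\nabla\zeta|^2-(c^2/4+F_\infty)\zeta^2\big)\dd .
\]
As $c^2/4+F_\infty>0$, this is negative for a suitable $\zeta\in C_c^\infty$ and
for all its translates. This contradicts Lemma \ref{lem:index}.
\end{proof}

\begin{lemma}\label{lem:phase}
There are $\delta,C>0$ with the following property. For each $\psi$ there are a
compact set $Z$ with $|Z|\le C$ and a smooth real function $\theta$ such that
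\[
|\psi|\ge\delta\ \text{ and }\ \psi=|\psi|e^{i\theta}\quad\text{outside }Z,
\qquad|\nabla\theta|+|\nabla^2\theta|\le C\quad\text{in }\R^3 .
\]
\end{lemma}
\begin{proof}
\emph{Step 1.} We claim that there is $\delta\in(0,\frac12)$ such that, whenever
$|\psi(y)|\le\delta$, either
$\int_{B_{1/\delta}(y)}|\nabla_\perp\psi|^2\dd\ge\delta$, or $Q(\phi)<0$ for some
$\phi\in C_c^\infty(B_{1/\delta}(y))$.

If not, then by Lemma \ref{lem:Linfty} translates of ground states converge in
$C^2_{\rm loc}$ to a bounded solution $\psi=\psi(x_1)$ of the equation, with
$\psi(0)=0$ and $Q\ge0$ on $C_c^\infty$. The function $w=e^{icx_1/2}\psi$ solves
\[
w''+kw=0,\qquad k:=c^2/4+F(|w|^2).
\]
Since $k$ is real and $w(0)=0$, we have $w=e^{i\alpha}v$ with $v$ real. Take
$\phi=ie^{i\alpha}e^{-icx_1/2}\zeta(x_1)\zeta_0(x_\perp/R)$ with real $\zeta$ and
$\zeta_0$. Then $\langle\psi,\phi\rangle=0$. Dividing \eqref{eq:Q} by $R^2$ and
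letting $R\to\infty$, we get
\[
q(\zeta,\zeta):=\int_\R(\zeta'^2-k\zeta^2)\,dx_1\ge0
\]
for $\zeta\in C_c^\infty(\R)$, and hence for all Lipschitz $\zeta$ with compact
support.

Let $\chi\in C_c^\infty(\R)$ be equal to $1$ near $0$, and let
$v_R=\chi(\cdot/R)\,v\,\mathbf 1_{(0,\infty)}$. Integration by parts gives
$q(v_R,v_R)=O(1/R)$, and $q(v_R,\chi)=-v'(0)$ for large $R$. The Cauchy--Schwarz
inequality for $q$ yields $v'(0)=0$. Thus $v\equiv0$, and $k=c^2/4+F(0)$ is a
positive constant. This contradicts $q\ge0$.

\emph{Step 2.} Choose a maximal set of points of $\{|\psi|\le\delta\}$ with mutual
distances at least $2/\delta$. By Step 1, Lemma \ref{lem:index} and \eqref{eq:B},
it has at most $1+a(c_0)/\delta$ elements. The balls of radius $2/\delta$ around
them cover $\{|\psi|\le\delta\}$. We repeatedly replace two balls at distance at
most $5$ by one ball containing both. This gives a cover by at most $C$ closed
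balls $\overline{B_{r_l}(z_l)}$ with $r_l\le C$ and mutual distances greater than
$5$.

Their complement is simply connected. So $\psi=|\psi|e^{i\vartheta}$ there, and
$\nabla\vartheta=j/|\psi|^2$ is bounded in $C^1$. On the shell
$r_l<|x-z_l|<r_l+2$ the function $\vartheta$ differs from a constant
$\vartheta_l$ by at most $C$. Let $\chi_1$ be a smooth function which vanishes on
$(-\infty,\frac12]$ and equals $1$ on $[1,\infty)$. We put
\[
\theta=\vartheta_l+\chi_1(|x-z_l|-r_l)(\vartheta-\vartheta_l)
\quad\text{in }B_{r_l+2}(z_l),\qquad\theta=\vartheta\quad\text{elsewhere},
\]
and $Z=\bigcup_l\overline{B_{r_l+2}(z_l)}$.
\end{proof}

In the rest of this section $\theta$ and $Z$ are given by Lemma \ref{lem:phase}.
Outside $Z$ we have
\begin{equation}\label{eq:polar}
j=(1-\eta)\nabla\theta,\qquad G^\theta=\eta\nabla\theta,\qquad
|\partial_k\psi|^2=\frac{(\partial_k\eta)^2}{4(1-\eta)}+(1-\eta)(\partial_k\theta)^2 .
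\end{equation}
The functions $\psi$ and $\nabla\theta$ are uniformly bounded together with the
derivatives used below. Hence all integrals over $Z$ are $O(1)$, and every bound
in $L^p$ implies a bound in $L^q$ for $q>p$.

\begin{lemma}\label{lem:Lq}
We have
\[
\norm[2]{\nabla\eta}+\norm[2]{\Delta\eta}+\norm[2]{\nabla_\perp\theta}
+\norm[18/5]{\nabla\theta}+\norm[18/5]{U}\le C .
\]
\end{lemma}
\begin{proof}
By \eqref{eq:B} and \eqref{eq:polar}, $\nabla_\perp\eta$ and $\nabla_\perp\theta$
are bounded in $L^2$. The field $j-\frac c2\eta e_1\in L^2$ is divergence free,
so it is orthogonal to $\nabla\theta\in L^2$. With \eqref{eq:P} and
\eqref{eq:Poh} this gives
\[
\int_{\R^3\setminus Z}(1-\eta)|\nabla\theta|^2\dd=\frac c2P+O(1)=A-\frac12B+O(1).
\]
We express $A$ by \eqref{eq:polar}. The terms with $(\partial_1\theta)^2$ cancel,
and we are left with
\[
\int_{\R^3\setminus Z}\frac{(\partial_1\eta)^2}{4(1-\eta)}\dd
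=\frac12B+\int_{\R^3\setminus Z}(1-\eta)|\nabla_\perp\theta|^2\dd+O(1)\le C .
\]
Thus $\norm[2]{\nabla\eta}\le C$.

Outside $Z$, the first equation in \eqref{eq:hydro} reads
$(1-\eta)\Delta\theta=\nabla\eta\cdot\nabla\theta+\frac c2\partial_1\eta$. Hence
$\norm[2]{\nabla^2\theta}=\norm[2]{\Delta\theta}\le C$. Since
$m|\widehat{\nabla\theta}|^2=|\widehat{\Delta\theta}|^2
+2|\widehat{\nabla_\perp\theta}|^2$, the last inequality in \eqref{eq:HY} gives
$\norm[18/5]{\nabla\theta}\le C$.

Write the second equation in \eqref{eq:hydro} as $-\Delta\eta=h$, where
$h\in H^1$. By \eqref{eq:polar},
$|\nabla h|\le C(|\nabla\eta|+|\nabla^2\eta|+|\nabla^2\theta|+\mathbf 1_Z)$.
Therefore
\[
\norm[2]{\Delta\eta}^2=\int_{\R^3}\nabla\eta\cdot\nabla h\dd
\le C(1+\norm[2]{\Delta\eta}),
\]
and $\norm[2]{\Delta\eta}\le C$. Finally, (F1) and (F2) give
$|\eta|\le C|F(1-\eta)|$ on the range of $\eta$. The same equation and
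\eqref{eq:polar} then show that
$U\le C(|\nabla\theta|+|\nabla\eta|+|\Delta\eta|)$ outside $Z$. This proves the
bound for $U$.
\end{proof}

Condition (F4) enters only in the next proposition.

\begin{proposition}\label{prop:energy}
Assume \textnormal{(F1)--(F4)}. Then $E(\psi)\le C$ for all $\psi\in\cC(c)$ and
$c_0\le c\le\sqrt2$.
\end{proposition}
\begin{proof}
By (F4), $F(1-\eta)=\eta+\frac32\eta^2+O(|\eta|^3)$, so that
$H=2|\nabla\psi|^2-\eta^2+O(|\eta|^3)$. Outside $Z$, \eqref{eq:polar} gives
\[
H=2(\partial_1\theta)^2-\eta^2
+O\big(U^3+|\nabla\eta|^2+|\nabla_\perp\psi|^2\big).
\]
There, by \eqref{eq:hydro2}, $|\Delta\eta|\le CU$ and
$c\,\partial_1\theta=\eta-\frac12\Delta\eta+O(U^2)$. Squaring, we find
\[
c^2(\partial_1\theta)^2-\eta^2
=-\tfrac12\Delta(\eta^2)+|\nabla\eta|^2+\tfrac14(\Delta\eta)^2+O(U^3).
\]
Consequently, in the whole space,
\begin{equation}\label{eq:null}
H=(2-c^2)(\partial_1\theta)^2-\tfrac12\Delta(\eta^2)+H_1,\qquad
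|H_1|\le C(U^3+Y),
\end{equation}
where $Y=|\nabla\eta|^2+(\Delta\eta)^2+|\nabla_\perp\psi|^2+\mathbf 1_Z$. By Lemma
\ref{lem:Lq}, $Y$ is bounded in $L^1\cap L^\infty$.

We insert \eqref{eq:null} into \eqref{eq:fourier} and use the inequalities
\[
2-c^2\le m_c,\qquad|\xi|^2\le m_c,\qquad
\frac{|\xi_\perp|^2}{|\xi|^2}\le m_c,\qquad
\frac{|\xi_1||\xi_\perp|}{|\xi|^2m_c}\le m^{-1/2}.
\]
Together with \eqref{eq:HY} they give
\[
\norm[2]{\eta}\le C\big(\norm[4]{\partial_1\theta}^2+\norm[4]{\eta}^2
+\norm[2]{G^\theta_1}+\norm[18/13]{G^\theta_\perp}+\norm[18/17]{H_1}\big).
\]
The first three terms are bounded by Lemma \ref{lem:Lq}, since $4>18/5$. By the
same lemma and H\"older's inequality,
\begin{gather*}
\norm[18/13]{G^\theta_\perp}\le C+\norm[9/2]{\eta}\norm[2]{\nabla_\perp\theta}\le C,\\
\norm[18/17]{U^3}\le\norm[2]{U}^{1/2}\norm[18/5]{U}^{5/2}\le C\norm[2]{U}^{1/2}.
\end{gather*}
By \eqref{eq:Poh} and \eqref{eq:B}, $E=2B+2W\le C(1+\norm[2]{\eta}^2)$. Hence
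$\norm[2]{U}\le C(1+\norm[2]{U}^{1/2})$. Since $\norm[2]{U}$ is finite, it is
bounded.
\end{proof}

\section{The sonic limit}\label{sec:limit}

The following result is stated for perturbed nonlinearities and for waves which
need not be ground states, as required in Section \ref{sec:open}.

\begin{proposition}\label{prop:compact}
Let $F$ satisfy \textnormal{(F1)--(F3)} and let $(F_n)$ be an admissible
perturbation of $F$. Let $\psi_n$ be nontrivial waves for $F_n$ with speeds
$c_n\le\sqrt2$, $c_n\to\sqrt2$. Suppose that their energies are bounded and that
$\limsup_nB(\psi_n)\le a_0$. Then, after translations and along a subsequence,
$\psi_n$ converges strongly to a sonic ground state $\psi$ for $F$. Moreover,
$B(\psi_n)\to a_0$ and $P(\psi_n)\to P(\psi)$ along this subsequence.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:nonvanishing} we may translate $\psi_n$ so that $U_n(0)$ stays
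away from zero. By Lemma \ref{lem:basic} and Fatou's lemma, a subsequence
converges in $C^2_{\rm loc}$ to a nontrivial sonic wave $\psi$ for $F$.
Proposition \ref{prop:level}(i) gives
\[
a_0\le B(\psi)\le\liminf_nB(\psi_n)\le\limsup_nB(\psi_n)\le a_0 .
\]
So $\psi\in\cC(\sqrt2)$ and $\nabla_\perp\psi_n\to\nabla_\perp\psi$ in $L^2$.

If $|y_n|\to\infty$, then every local limit of $\psi_n(\cdot+y_n)$ belongs to
$\cX$ and is independent of $x_\perp$. Hence it equals $1$. It follows that
$\psi_n\to\psi$ and $\nabla\psi_n\to\nabla\psi$ uniformly on $\R^3$.

Let $H_n$ and $G_n=G(\psi_n)$ be associated with $F_n$ and $\psi_n$. They converge
uniformly to $H$ and $G$, and they are bounded in $L^1$. So they converge in
$L^{18/17}$, and the right-hand side of \eqref{eq:fourier} converges in $L^{18}$.
By dominated convergence, $m_{c_n}^{-1}\to m^{-1}$ in $L^{9/4}$. Therefore
$\eta_n\to\eta$ in $L^2$, and the potential energies converge. By \eqref{eq:Poh},
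$A(\psi_n)\to A(\psi)$ and $P(\psi_n)\to P(\psi)$. In particular,
$\nabla\psi_n\to\nabla\psi$ in $L^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ground}]
Let $c_n$ and $\psi_n$ be as in (ii). Then $B(\psi_n)=a(c_n)\to a_0$ by
Proposition \ref{prop:level}, and the energies are bounded by Proposition
\ref{prop:energy}. So (ii) follows from Proposition \ref{prop:compact} with
$F_n=F$. Such sequences exist by Proposition \ref{prop:level}(ii), which gives
(i). Finally, $a_0=B(\psi)>0$ by Lemma \ref{lem:basic}.
\end{proof}

\section{Persistence of sonic waves}\label{sec:open}

Let $F$, $F_n$ and $c_n$ be as in Theorem \ref{thm:open}. By Lemma
\ref{lem:Linfty} and Proposition \ref{prop:energy}, the numbers
\[
s_*=\sup_{\psi\in\cC(\sqrt2)}\norm[\infty]{\psi}^2,\qquad
M=1+2\sup_{\psi\in\cC(\sqrt2)}P(\psi),\qquad K=a_0+1+\sqrt2\,(M+2)
\]
are finite. We replace $F_n$ by $F+\chi(F_n-F)$, where $\chi$ is smooth, equals
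$1$ on $[0,s_*+1]$ and vanishes on $[s_*+2,\infty)$. Then $(F_n)$ is an admissible
perturbation of $F$. At the end we check that this replacement is harmless. We
write $E_n$ for the energy associated with $F_n$. The symbols $E$ and $D_c$ refer
to $F$, unless stated otherwise.

We work on the affine space $\cH=1+H^1(\R^3,\C)\subset\cX$. The functionals $E$,
$E_n$ and $P(1+v)=\int_{\R^3}\langle i\partial_1v,v\rangle\dd$ are of class $C^1$
on $\cH$. The energy does not control $\norm[2]{\psi-1}$, so we test derivatives
in one additional direction. Fix $\Phi\in C_c^\infty(\C,\C)$ with
$\Phi(z)=z\log z$ for $|z-1|\le\frac12$. The map $\psi\mapsto\Phi(\psi)$ is
continuous from $\cH$ to $H^1$, and
$\norm[H^1]{\Phi(\psi)}\le C\norm[H^1]{\psi-1}$. For $J\in C^1(\cH)$ let
\begin{equation}\label{eq:slope}
|\partial J|(\psi)=\norm[H^{-1}]{J'(\psi)}+|J'(\psi)\Phi(\psi)| .
\end{equation}
By \eqref{eq:FV}, \eqref{eq:omega}, \eqref{eq:gamma} and \eqref{eq:Nbound} below,
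there is $C_1>0$ such that
\begin{equation}\label{eq:C1}
|P(\psi)|+|\partial P|(\psi)\le C_1,\qquad
|\partial(E_n-E)|(\psi)\le C_1\gamma_n\qquad\text{if }E(\psi)\le2K .
\end{equation}

\begin{lemma}\label{lem:gap}
There are $\eps\in(0,\min\{\frac13a_0,\frac13\})$ and $n_0$ with the following
property. Consider \eqref{eq:TW} with the nonlinearity $F$, or with $F_n$ for some
$n\ge n_0$, and with a speed $c\in[\sqrt2-\eps,\sqrt2]$. Let $E$ and $I_c$ refer
to this problem. Suppose that $\psi_k\in\cH$ satisfy
\[
E(\psi_k)\le2K,\qquad|I_c(\psi_k)-a_0|\le\eps,\qquad|\partial I_c|(\psi_k)\to0 .
\]
Then there is a nontrivial wave $\psi$ with $E(\psi)\le2K$ such that, along a
subsequence, $I_c(\psi_k)\to I_c(\psi)$. If $c<\sqrt2$, then also
$P(\psi_k)\to P(\psi)<M$.
\end{lemma}
\begin{proof}
For $\eps$ small and $n_0$ large, every nontrivial wave of such a problem with
$E(\psi)\le2K$ and $I_c(\psi)\le a_0+\eps$ satisfies
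\begin{equation}\label{eq:gap}
I_c(\psi)>\tfrac23a_0,\qquad P(\psi)<M .
\end{equation}
Indeed, a sequence of counterexamples with $\eps\to0$ and $n_0\to\infty$ would
contradict Proposition \ref{prop:compact} and the choice of $M$.

Now apply Proposition \ref{prop:split}. The resulting waves have positive actions,
whose sum lies in $[a_0-\eps,a_0+\eps]\subset(0,\frac43a_0)$. By \eqref{eq:gap}
there is exactly one of them, and the assertion follows.
\end{proof}

\begin{lemma}\label{lem:path}
There are continuous paths $g_n:[-1,1]\to\cH$ of uniformly bounded energy such
that, for large $n$,
\[
P(g_n(t))\le M\quad\text{for all }t,\qquad
D_{\sqrt2}(g_n(-1))>0>D_{\sqrt2}(g_n(1)),
\]
and
\[
\limsup_n\max_tI_{\sqrt2}(g_n(t))\le a_0,\qquad
\limsup_nI_{\sqrt2}(g_n(\pm1))<a_0 .
\]
\end{lemma}
\begin{proof}
Fix $\psi\in\cC(\sqrt2)$ and let $\kappa=2A(\psi)/a_0$. By \eqref{eq:Poh} and
\eqref{eq:Dscale}, as $s\to0$,
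\[
D_{\sqrt2}(\psi_{1+s,1+\kappa s})=-a_0s+O(s^2),\qquad
I_{\sqrt2}(\psi_{1+s,1+\kappa s})=a_0-A(\psi)s^2+O(s^3).
\]
Also $P(\psi_{1+s,1+\kappa s})\le2P(\psi)\le M-1$ for small $|s|$. So for a small
$\bar s>0$ the path $t\mapsto\psi_{1+\bar st,1+\kappa\bar st}$ has all the stated
properties, except that it need not lie in $\cH$.

Let $\zeta\in C_c^\infty(B_2)$ equal $1$ on $B_1$, with $0\le\zeta\le1$. For large
$n$ put $u_n=\psi$ in $B_n$ and $u_n=\exp(\zeta(\cdot/n)\log\psi)$ outside $B_n$.
Then $u_n\in\cH$. The $L^3$-norm of $\nabla(\zeta(\cdot/n))$ does not depend on
$n$, and $\log\psi\in L^6$ near infinity. Hence the energy of $u_n$ outside $B_n$
tends to zero, and the values of $A$, $B$, $W$ and $P$ at $u_n$ tend to those at
$\psi$. By \eqref{eq:scaling}, the paths
$g_n(t)=(u_n)_{1+\bar st,1+\kappa\bar st}$ have the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:open}]
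Let $\eps$ be given by Lemma \ref{lem:gap}, and let $\tau=\eps/(2M+4)$. Let
$\Pi\in C^1(\R)$ be the function with $\Pi=0$ on $(-\infty,M]$ and
$\Pi'(p)=\min\{p-M,1\}$ for $p\ge M$. We consider on $\cH$ the functional
\[
J_n(\psi)=E_n(\psi)-c_nP(\psi)+\tau\Pi(P(\psi)).
\]
Its derivative at $\psi$ is the derivative of $E_n-cP$ for the speed
\begin{equation}\label{eq:effective}
c=c_n(\psi):=c_n-\tau\Pi'(P(\psi)).
\end{equation}
Below, $n$ is always large. In particular, $c_n(\psi)\in[\sqrt2-\eps,\sqrt2]$.

\emph{Step 1: the mountain pass geometry.} Let $g$ be a continuous path in $\cH$
with the same endpoints as $g_n$. Let $t_*$ be the last point at which
$D_{\sqrt2}(g(t))\ge0$, and let $u=g(t_*)$. Then $D_{\sqrt2}(u)=0$. By
\eqref{eq:a}, $B(g(t))\ge a_0$ for $t>t_*$, hence $B(u)\ge a_0$. So $P(u)\ge0$ and
$E(u)\ge a_0+\sqrt2P(u)$. If $\sqrt2\gamma_n\le\tau$, then \eqref{eq:gamma} gives
\begin{align*}
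J_n(u)&\ge(1-\gamma_n)a_0-\sqrt2\gamma_nP(u)+\tau\max\{P(u)-M-1,0\}\\
&\ge(1-\gamma_n)a_0-\sqrt2\gamma_n(M+1).
\end{align*}
On the paths $g_n$ the difference $J_n-I_{\sqrt2}$ tends to zero uniformly.
Therefore there are $\eps_n\to0^+$ such that
\begin{equation}\label{eq:MP}
\begin{gathered}
\max_tJ_n(g_n(t))\le a_0+\eps_n,\qquad J_n(g_n(\pm1))<a_0-\eps_n,\\
\max_tJ_n(g(t))\ge a_0-\eps_n\quad\text{for every $g$ as above}.
\end{gathered}
\end{equation}
Define the closed set
\[
\Omega_n=\{\psi\in\cH:\ P(\psi)\le M+2,\ |J_n(\psi)-a_0|\le\eps_n\}.
\]
For $\psi\in\Omega_n$ we have $E_n(\psi)\le K$ and $E(\psi)\le2K$. Moreover,
\begin{equation}\label{eq:actionclose}
|E_n(\psi)-c_n(\psi)P(\psi)-a_0|\le\eps_n+\tau(M+2)\le\tfrac34\eps .
\end{equation}

\emph{Step 2: a barrier.} We claim that there is $\nu>0$, independent of $n$, such
that
\begin{equation}\label{eq:barrier}
|\partial J_n|(\psi)\ge\nu\qquad\text{if }\psi\in\Omega_n\text{ and }P(\psi)\ge M+1 .
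\end{equation}
Otherwise, along a subsequence, there are $\psi_n\in\Omega_n$ with
$P(\psi_n)\ge M+1$ and $|\partial J_n|(\psi_n)\to0$. Their speeds
$c_n(\psi_n)=c_n-\tau$ tend to $\sqrt2-\tau$. By \eqref{eq:C1} and
\eqref{eq:actionclose}, Lemma \ref{lem:gap} applies to $(\psi_n)$ with the
nonlinearity $F$ and the speed $\sqrt2-\tau$. It gives $P(\psi_n)<M$ along a
subsequence, which is a contradiction.

\emph{Step 3: almost critical points.} Fix $n$ so large that
$2\eps_n<\nu/(4C_1)$. We claim that $\sigma:=\inf_{\Omega_n}|\partial J_n|=0$.
Suppose that $\sigma>0$. For each $\psi\in\Omega_n$ there is
$X_\psi=\phi\pm\Phi(\psi)$, with $\norm[H^1]{\phi}\le1$, such that
$J_n'(\psi)X_\psi=-|\partial J_n|(\psi)$. By \eqref{eq:C1},
$|P'(\psi)X_\psi|\le C_1$. By continuity, all $u$ in some neighborhood of $\psi$
satisfy
\begin{equation}\label{eq:field}
\begin{gathered}
J_n'(u)X_\psi\le-\tfrac12|\partial J_n|(u),\qquad|P'(u)X_\psi|\le2C_1,\\
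\norm[H^1]{X_\psi}\le C(1+\norm[H^1]{u-1}).
\end{gathered}
\end{equation}
We choose these neighborhoods so that they avoid $g_n(\pm1)$, and we assign the
zero vector to the open set $\cH\setminus\Omega_n$. A locally Lipschitz partition
of unity then gives a locally Lipschitz vector field $X$ on $\cH$. It satisfies
\eqref{eq:field} on $\Omega_n$, it vanishes at $g_n(\pm1)$, it grows at most
linearly, and $J_n'X\le0$ everywhere. Its flow is globally defined and does not
increase $J_n$.

Consider a trajectory starting on $g_n$, where $P\le M$ and $J_n\le a_0+\eps_n$.
To pass from $P=M+1$ to $P=M+2$ inside $\Omega_n$ it needs a time of at least
$1/(2C_1)$. By \eqref{eq:barrier}, $J_n$ would then decrease by at least
$\nu/(4C_1)>2\eps_n$, which is impossible in $\Omega_n$. Hence the trajectory stays
in $\Omega_n$ as long as $J_n\ge a_0-\eps_n$, and meanwhile $J_n$ decreases at a
rate of at least $\sigma/2$. At any time greater than $4\eps_n/\sigma$ the flow
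has thus carried $g_n$ into $\{J_n<a_0-\eps_n\}$, without moving its endpoints.
This contradicts \eqref{eq:MP}.

\emph{Step 4: the speed.} By Step 3 there are $u_k\in\Omega_n$ with
$|\partial J_n|(u_k)\to0$ as $k\to\infty$. We may assume that $P(u_k)\to p$. Let
$c=c_n-\tau\Pi'(p)$. By \eqref{eq:C1}, \eqref{eq:effective} and
\eqref{eq:actionclose}, Lemma \ref{lem:gap} applies to $(u_k)$ with the
nonlinearity $F_n$ and the speed $c$. Let $\psi_n$ be the resulting wave.

If $p>M$, then $c<\sqrt2$, and the lemma gives $p=P(\psi_n)<M$, which is absurd.
Thus $p\le M$, so that $c=c_n$ and $\Pi(p)=0$. Consequently $\psi_n$ is a
nontrivial wave for $F_n$ of speed $c_n$. Its energy is at most $2K$, and its
action equals $\lim_kJ_n(u_k)\in[a_0-\eps_n,a_0+\eps_n]$.

\emph{Step 5: conclusion.} Proposition \ref{prop:compact} applies to every
subsequence of $(\psi_n)$. It gives the asserted convergence, and it shows that
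$\limsup_n\norm[\infty]{\psi_n}^2\le s_*$. Hence for large $n$ the function
$\psi_n$ is also a wave for the original nonlinearity $F_n$, with the same action.
The last statement of the theorem follows by contradiction, with $c_n=\sqrt2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sat}]
The function $S_3$ satisfies (F1)--(F4), and $S_\beta\to S_3$ in $C^2_{\rm loc}$
as $\beta\to3$. By Theorem \ref{thm:open} and an argument by contradiction, there
is $\delta>0$ such that for $|\beta-3|<\delta$ and $\sqrt2-\delta<c\le\sqrt2$
there is a wave of action at least $a_0/2$. Here $a_0$ is the level for $S_3$. If
$\beta\ne3$, then $S_\beta''(1)\ne3$, and by \cite[Theorem~6]{CM} the action of
the ground states for $S_\beta$ tends to zero as $c\to\sqrt2^-$. They provide the
second wave.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dense}]
Let $\chi\in C_c^\infty((-1,1))$ equal $1$ near $0$, and put
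\[
h_r(s)=\frac{3-F''(1)}2\,(s-1)^2\chi\Big(\frac{s-1}r\Big),\qquad0<r<1 .
\]
Then $\norm[C^1]{h_r}=O(r)$, and $\norm[\infty]{h_r''}$ is bounded independently
of $r$. Fix $r<\delta$ so small that $\norm[C^1]{h_r}<\delta/2$ and that $F+h_r$
satisfies (F2). Then $F+h_r$ satisfies (F1)--(F4). We apply Theorem
\ref{thm:open} to this function, with $F_n=F+h_r-h_{1/n}$ and $c_n=\sqrt2$. For
large $n$ the function $\widetilde F=F_n$ has all the required properties.
\end{proof}

\appendix
\section{Splitting of almost critical sequences}\label{app:split}

Here $F$ is any nonlinearity satisfying (F1), (F2) and \eqref{eq:Finf}, and
$1\le c\le\sqrt2$ is fixed. For $\psi\in\cX$ consider the densities
\[
\cL(\psi)=|\nabla\psi|^2+V(|\psi|^2)-cG_1(\psi),\qquad
\cN(\psi)=\frac d{dt}\cL(\psi+t\Phi(\psi))\Big|_{t=0}.
\]
They are continuous functions of $(\psi,\nabla\psi)$. Where $|\psi-1|<\frac12$,
write $\psi=e^w$ with $w=r+i\theta$. Then
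\begin{equation}\label{eq:Lpolar}
\cL(\psi)=e^{2r}|\nabla w|^2+V(e^{2r})-c(1-e^{2r})\partial_1\theta ,
\end{equation}
and $\cN(\psi)$ is the derivative of this expression when $w$ is replaced by
$(1+t)w$. Since $V(e^{2r})=2r^2+O(|r|^3)$, and this expansion may be
differentiated, we get
\begin{equation}\label{eq:Nehari}
|\cN(\psi)-2\cL(\psi)|\le C|\psi-1|\big(|\nabla\psi|^2+\omega(\psi)^2\big)
\qquad\text{where }|\psi-1|<\tfrac12 .
\end{equation}
At all points,
\begin{equation}\label{eq:Nbound}
|\cL(\psi)|+|\cN(\psi)|\le C\big(|\nabla\psi|^2+\omega(\psi)^2\big),
\end{equation}
and this bound holds separately for the contributions of the three terms of
$\cL$.

For $\psi\in\cH$ we have $I_c'(\psi)\Phi(\psi)=\int_{\R^3}\cN(\psi)\dd$. For a
wave $\psi$ we have
\begin{equation}\label{eq:Nzero}
\int_{\R^3}\cN(\psi)\dd=0 .
\end{equation}
To see this, test the equation with $\zeta(\cdot/R)\Phi(\psi)$, where $\zeta$ is
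the cutoff from Lemma \ref{lem:path}. The terms containing $\nabla\zeta$ are
bounded by
\[
C\norm[3]{\nabla\zeta}\,\norm[L^6(|x|\ge R)]{\psi-1}
\big(\norm[2]{\nabla\psi}+\norm[2]{\omega(\psi)}\big),
\]
which tends to zero as $R\to\infty$.

\begin{proposition}\label{prop:split}
Let $\psi_k\in\cH$, $E(\psi_k)\le K$ and $|\partial I_c|(\psi_k)\to0$. Then there
are $l\ge0$ nontrivial waves $\psi^1,\dots,\psi^l$ of speed $c$ such that
$\sum_iE(\psi^i)\le K$ and, along a subsequence,
\[
I_c(\psi_k)\to\sum_{i=1}^lI_c(\psi^i).
\]
If $c<\sqrt2$, then also $P(\psi_k)\to\sum_{i=1}^lP(\psi^i)$.
\end{proposition}
\begin{proof}
\emph{Step 1: local compactness.} By \eqref{eq:FV}, $\Delta\psi_k=h_k+e_k$, where
$(h_k)$ is bounded in $L^2$ and $e_k\to0$ in $H^{-1}$. Thus
\[
\nabla\psi_k=(1-\Delta)^{-1}(\nabla\psi_k-\nabla h_k)-(1-\Delta)^{-1}\nabla e_k .
\]
The first term is bounded in $H^1$, and the second tends to zero in $L^2$. Also
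$\psi_k-1$ is bounded in $L^6$. Hence the integrals of
$|\nabla\psi_k|^2+\omega(\psi_k)^2$ over sets whose measures tend to zero tend to
zero. Moreover, every sequence of translates of $\psi_k$ has a subsequence
converging in $H^1_{\rm loc}$. By Lemma \ref{lem:basic}, its limit is a wave,
possibly the constant $1$.

\emph{Step 2: the profiles.} Passing to subsequences, we select points $y_k^i$,
$i=1,2,\dots$, with $|y_k^i-y_k^{i'}|\to\infty$ for $i\ne i'$, such that
$\psi_k(\cdot+y_k^i)$ converges in $H^1_{\rm loc}$ to a nontrivial wave $\psi^i$.
We continue as long as this is possible. By Fatou's lemma,
$\sum_iE(\psi^i)\le K$. By Lemma \ref{lem:nonvanishing}, the selection stops after
a finite number $l\ge0$ of steps.

Choose $R_k\to\infty$ so slowly that the balls $B_{R_k}(y^i_k)$ are disjoint, and
that the integrals of $\cL(\psi_k)$, $G_1(\psi_k)$ and $\cN(\psi_k)$ over the
$i$-th ball tend to $I_c(\psi^i)$, $P(\psi^i)$ and $0$, respectively. The last
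limit uses \eqref{eq:Nzero}. Let $O_k$ be the complement of the union of these
balls. Since $I_c'(\psi_k)\Phi(\psi_k)\to0$, we have
\begin{equation}\label{eq:Nout}
\int_{O_k}\cN(\psi_k)\dd\to0 .
\end{equation}

\emph{Step 3: the remainder.} Divide $\R^3$ into unit cubes. As no further profile
exists, $\norm[H^1(T)]{\psi_k-1}\to0$ uniformly over the cubes $T$ which meet
$O_k$. Let $0<\delta<\frac12$. For large $k$ the mean value of $\psi_k-1$ on each
such cube has modulus at most $\delta/2$. The Sobolev--Poincar\'e inequality then
gives
\[
|T\cap\{|\psi_k-1|>\delta\}|\le C\delta^{-6}\norm[L^2(T)]{\nabla\psi_k}^6 .
\]
Summing over these cubes, we get $|O_k\cap\{|\psi_k-1|>\delta\}|\to0$. By Step 1,
\eqref{eq:omega} and \eqref{eq:Nbound}, the integrals of $|\cL(\psi_k)|$,
$|\cN(\psi_k)|$ and $|G_1(\psi_k)|$ over this set tend to zero. Now
\eqref{eq:Nehari} and \eqref{eq:Nout} yield
\[
\limsup_k\Big|\int_{O_k}\cL(\psi_k)\dd\Big|\le C\delta .
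\]
Since $\delta$ is arbitrary, $\int_{O_k}\cL(\psi_k)\dd\to0$. This proves the
convergence of the action.

Finally, let $c<\sqrt2$. The quadratic form
$(\partial_1\theta)^2+2r^2+2cr\,\partial_1\theta$ is then positive definite. By
\eqref{eq:Lpolar}, there is $\delta>0$ such that $|G_1(\psi)|\le C_c\,\cL(\psi)$
wherever $|\psi-1|\le\delta$, with a constant $C_c$ depending on $c$. Hence
$\int_{O_k}|G_1(\psi_k)|\dd\to0$, and the momentum converges as well.
\end{proof}

\end{document}
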